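\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\sT}{\mathtt{T}}
\newcommand{\sA}{\mathtt{A}}
\newcommand{\sK}{\mathtt{K}}
\newcommand{\su}{\mathtt{u}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mass}{\mathbf{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Stable genealogies for critical non-local branching Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
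\maketitle

\begin{abstract}
We classify the scaling limits of the genealogy of a critical non-local branching Markov process conditioned on survival. Apart from non-degeneracy, we assume only that the mean semigroup converges in a weighted norm. No moment beyond the first is needed, and the leading eigenfunction may be unbounded. We prove that the rescaled genealogical tree converges if and only if the survival probability is regularly varying. The limit is then a stable tree of index $\alpha\in(1,2]$, and the convergence holds in the Gromov--Hausdorff--Prokhorov sense, jointly with the populations at finitely many times. As an application, we compute the limiting genealogy of $k$ particles sampled at $k$ different times, for every $k$ and every $\alpha$.
\end{abstract}

\section{Introduction}

\subsection{Main results}

Condition a critical non-local branching Markov process to be alive at a large time $t$, and pick one particle at time $at$ and another at time $t$. Harris, Horton, Kyprianou and Powell \cite{HHKP} proved a many-to-few formula and used it to show that the split time of these particles, divided by $t$, has an explicit limit law which does not depend on the model. They assume a bounded number of offspring, a bounded eigenfunction, almost sure extinction and a mixing inequality for pairs of siblings.

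Our main result, Theorem \ref{T:main}, drops all four assumptions and describes the whole genealogy. It says that the tree, with distances divided by $t$, converges in law \emph{if and only if} the survival probability is regularly varying. If the index is $-p$, then $p\ge1$ and the limit is the stable tree of index $\alpha=1+1/p$. In particular, no other limit can occur. Corollary \ref{C:criteria} gives conditions in terms of the offspring law. Finiteness of one averaged second moment $\Sigma$ suffices for a Brownian limit. In a class which contains that of \cite{HHKP} and allows heavy tails, convergence is equivalent to regular variation of an averaged branching mechanism with index in $(1,2]$.

Our second main result, Theorem \ref{T:sample}, concerns $k$ particles at $k$ different times. It gives an asymptotic many-to-few formula, valid even when second moments are infinite, and the joint limit law of the genealogy of a uniform sample, its positions and the population sizes. For two particles, the rescaled split time has limiting density
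\begin{equation}\label{density}
f_{a,p}(r)=(p+1)\int_0^\infty
\frac{\big(y\wedge(1-a)^{-1}\big)^p}{(1+ay)^{p+1}\,(1+(a-r)y)^2}\,\dd y,
\qquad 0<r<a.
\end{equation}
The limit theorem of \cite{HHKP} is the case $k=2$, $p=1$.

\medskip

The closest earlier results concern the Brownian case. Horton and Powell \cite{HP}, extending \cite{Powell}, proved convergence to the Brownian tree when the offspring number has a uniformly bounded second moment. They keep the other three assumptions listed above and add a regularity condition on the square of the eigenfunction. Foutel-Rodier \cite{FR} treated discrete time with moments of all orders, and conjectured that $\Sigma<\infty$ should suffice, even for an unbounded eigenfunction. Corollary \ref{C:criteria}(a) proves the continuous-time form of this conjecture under Assumption \ref{A:main}. For Galton--Watson trees with finitely or countably many types, see \cite{Miermont,dR}, and for samples taken at a single time, see \cite{HJR,AHP1}.

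With infinite variance, convergence to the stable tree is known for one type \cite{DLG} and for forests with finitely many types \cite{Berzunza}. Harris, Johnston and Pardo \cite{HJP} found the sample genealogy for one type and one sampling time, and a version with finitely many types is announced in \cite{AHP2}. On general state spaces, the infinite variance results that we know of concern the survival probability and the Yaglom limit \cite{AH,CKM}.

\medskip

Our proofs use neither spines nor moments, but they build on several earlier ideas. The comparison of a generating function with a time-shifted survival probability goes back to Slack \cite{Slack1,Slack2}, who also showed that regular variation is necessary for a Yaglom limit; see \cite{GH,HH} for several types and for diffusions. The approximation of a tree by the subtrees which cross successive levels appears in \cite{DLG} and is related to leaf erasure \cite{DW}. Exponential discounting of $k$-fold sums is used in \cite{HJP}, and the formula in Theorem \ref{T:sample}(b) is an analogue of Johnston's formula \cite{Johnston} for Galton--Watson trees. The main technical contributions here are Lemmas \ref{L:ratio} and \ref{L:doubling}, which use invariant cones to control the survival probability through first moments alone.

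\subsection{Set-up and assumptions}

The model is that of \cite{HHKP}. Particles move independently in a Lusin space $E$ according to a c\`adl\`ag Markov process. This process may be killed at a positive time, and killed particles are removed. A particle at $x$ branches at rate $\beta(x)$ and is replaced by $N\ge0$ particles at positions $x_1,\dots,x_N$, with law $\mathcal P_x$ and expectation $\cE_x$. Throughout, $\beta$ and $x\mapsto\cE_x[N]$ are bounded, so there is no explosion.

We write $\PP_x$ and $\EE_x$ when the process starts from one particle at $x$. The lifetime of a particle includes its birth time and excludes its death time. Let $\cN_t$ be the set of particles alive at time $t$, let $N_t=|\cN_t|$, and let $X_v(t)$ be the position of $v\in\cN_t$. For measurable $f\ge0$, put
\[
X_t[f]=\sum_{v\in\cN_t}f(X_v(t)),\qquad \sT_t[f](x)=\EE_x\big[X_t[f]\big].
\]
Let $B_1^+$ be the set of measurable functions $E\to[0,1]$. Given $V:E\to[1,\infty)$, set $\norm f_V=\sup_E|f|/V$, and let $B_V^+$ be the set of measurable $f\ge0$ with $\norm f_V<\infty$.

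\begin{ass}\label{A:main}
There are measurable functions $\varphi:E\to(0,\infty)$ and $V:E\to[1,\infty)$, and a probability measure $\tilde\varphi$ on $E$, such that the following hold, where $\av f:=\int f\,\dd\tilde\varphi$.
\begin{enumerate}
\item[(a)] $\av\varphi=1$, $\sT_t[\varphi]=\varphi$ and $\av{\sT_t[f]}=\av f$ for all $t\ge0$ and $f\ge0$.
\item[(b)] $\av V<\infty$, $\norm\varphi_V<\infty$, and
\[
\Delta_t:=\sup_{0\le f\le V}\norm{\sT_t[f]-\av f\varphi}_V
\]
is bounded in $t$ and tends to $0$ as $t\to\infty$.
\item[(c)] The constant
\[
\Sigma:=\int_E\beta(x)\,\cE_x\Big[\sum_{i\ne j}\varphi(x_i)\varphi(x_j)\Big]\tilde\varphi(\dd x)
\]
belongs to $(0,\infty]$.
\end{enumerate}
\end{ass}

Assumption \ref{A:main} is in force for the rest of the paper. Part (a) is criticality, and part (c) says only that births of two or more particles do occur. The hypotheses of \cite[Section 4]{HHKP}, and those of \cite{HP}, imply Assumption \ref{A:main} with $V\equiv1$. An unbounded $V$ allows $\varphi$ to be unbounded; see \cite{BCGM} for Lyapunov criteria for weighted convergence.

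The survival probability and its average are denoted by
\[
q_t(x)=\PP_x(N_t>0),\qquad \kappa_t=\av{q_t}.
\]
Both are non-increasing in $t$, and both are positive because $\sT_t[\varphi]=\varphi>0$. The symbol $\Rightarrow$ denotes convergence in law, and $C$ is a finite constant whose value may change.

\subsection{Outline}

Section \ref{S:survival} shows that $q_t\sim\kappa_t\varphi$, gives the decay of $\kappa_t$, and finds the scaling limit of the non-linear semigroup. Section \ref{S:tree} contains the statement and proof of the main theorem. Samples taken at several times are treated in Section \ref{S:sample}.

\section{The non-linear semigroup and survival}\label{S:survival}

\subsection{Basic estimates}

For $g\in B_1^+$, define
\[
\su_t[g](x)=1-\EE_x\Big[\prod_{v\in\cN_t}\big(1-g(X_v(t))\big)\Big].
\]
By the branching property, $(\su_t)$ is an order-preserving semigroup on $B_1^+$, and $q_t=\su_t[1]$. Since $|\prod a_i-\prod b_i|\le\sum|a_i-b_i|$ for numbers in $[0,1]$, we have $|\su_t[g]-\su_t[h]|\le\sT_t[|g-h|]$. Hence
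\begin{equation}\label{contract}
\su_t[g]\le\sT_t[g],\qquad \av{|\su_t[g]-\su_t[h]|}\le\av{|g-h|}.
\end{equation}

For $g_1,\dots,g_n\in[0,1]$ with sum $S$, let $R(g_1,\dots,g_n)=\prod_i(1-g_i)-1+S$. This is non-decreasing in each argument, and Bonferroni's inequalities give
\begin{equation}\label{R}
0\le R\le S\wedge\sum_{i<j}g_ig_j\le S(1\wedge S).
\end{equation}
Set
\[
e_{r,b}(x)=\EE_x\big[X_r[V]\,(1\wedge bX_r[V])\big]\le\sT_r[V](x).
\]
For fixed $r$, dominated convergence shows that $e_{r,b}\downarrow0$ as $b\downarrow0$, pointwise and in $L^1(\tilde\varphi)$. If $g\in B_1^+$ and $\norm g_V\le b$, then \eqref{R} and the definition of $\Delta_r$ give
\begin{equation}\label{linear}
0\le\sT_r[g]-\su_r[g]\le b\,e_{r,b},\qquad
\big|\su_r[g]-\av g\varphi\big|\le b\,(e_{r,b}+\Delta_rV).
\end{equation}

Finally, let $\sA[g](x)=\beta(x)\cE_x[R(g(x_1),\dots,g(x_N))]$. We use the standard equation
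\begin{equation}\label{evol}
\su_t[g]=\sT_t[g]-\int_0^t\sT_s\big[\sA[\su_{t-s}[g]]\big]\,\dd s.
\end{equation}
To check it, let $\mathtt P^\beta$ be the semigroup of the motion killed at rate $\beta$, and let $\mathtt m[g](x)=\beta(x)\cE_x[\sum_ig(x_i)]$. Decomposing $\su$ and $\sT$ at the first branching time shows that both sides of \eqref{evol} solve
\[
w_t=\mathtt P^\beta_t[g]+\int_0^t\mathtt P^\beta_s\big[\mathtt m[w_{t-s}]-\sA[\su_{t-s}[g]]\big]\dd s,
\]
so they agree by Gr\"onwall's lemma. Integrating \eqref{evol} against $\tilde\varphi$ gives
\begin{equation}\label{massloss}
\av{\su_t[g]}=\av g-\int_0^t\av{\sA[\su_s[g]]}\,\dd s.
\end{equation}
In particular $\kappa$ is Lipschitz, with $\kappa_t'=-\av{\sA[q_t]}$ for almost every $t$.

\subsection{The survival probability}

\begin{lemma}\label{L:ratio}
The following hold, where limits are as $t\to\infty$.
\begin{enumerate}
\item[(a)] $\kappa_t\to0$.
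\item[(b)] $q_t\le C\kappa_tV$ for all $t\ge0$. In particular, the process dies out $\PP_x$-almost surely for every $x$.
\item[(c)] $\kappa_{t+r}/\kappa_t\to1$ for each $r>0$, and $q_t/\kappa_t\to\varphi$ pointwise and in $L^1(\tilde\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The decreasing limit $q=\lim q_t$ satisfies $\su_t[q]=q$, so $\av{\sA[q]}=0$ by \eqref{massloss}. Suppose that $\av q>0$. For each $x$ we have $\sT_t[q](x)\to\av q\varphi(x)>0$. Thus $\PP_x(X_t[q]>0)>0$ for large $t$, and so $q(x)=\su_t[q](x)>0$. Since $R(g_1,\dots,g_n)\ge g_1g_2$ for $n\ge2$, Assumption \ref{A:main}(c) now gives $\av{\sA[q]}>0$, a contradiction.

(b) Put $c_0=1+4\norm\varphi_V$. Choose $r>0$ with $\Delta_r\le1/4$, and then $b_0>0$ with $c_0\av{e_{r,b_0}}\le1/3$. Consider
\[
\mathcal C=\{g\in B_1^+:\norm g_V\le c_0\av g\le b_0\}.
\]
For $g\in\mathcal C$, \eqref{linear} with $b=c_0\av g$ gives
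\begin{equation}\label{cone}
\tfrac23\av g\le\av{\su_r[g]}\le\av g.
\end{equation}
Moreover, every $g\in B_1^+$ satisfies
\begin{equation}\label{LY}
\norm{\su_r[g]}_V\le\norm{\sT_r[g]}_V\le\tfrac14c_0\av g+\tfrac14\norm g_V.
\end{equation}
These two inequalities show that $\su_r$ maps $\mathcal C$ into itself. A small constant $c>0$ belongs to $\mathcal C$, and therefore
\[
\kappa_{nr}\ge\av{\su_{nr}[c]}\ge c\,(2/3)^n.
\]
Suppose that $q_{nr}\notin\mathcal C$ for every $n$. By (a), $c_0\kappa_{nr}<\norm{q_{nr}}_V$ for large $n$, and then \eqref{LY} gives $\norm{q_{(n+1)r}}_V\le\frac12\norm{q_{nr}}_V$. Hence $\kappa_{nr}\le\av V\norm{q_{nr}}_V=O(2^{-n})$, which contradicts the last display.

So $q_{nr}\in\mathcal C$ for some $n$, and thus for all large $n$. For such $n$ and $nr\le t<(n+1)r$, \eqref{cone} yields $q_t\le c_0\kappa_{nr}V\le\frac32c_0\kappa_tV$. On bounded time intervals the claim follows from $q_t\le1\le V$.

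(c) Apply \eqref{linear} to $g=q_t$, with $b=C\kappa_t$ and any $r>0$:
\[
0\le1-\frac{\kappa_{t+r}}{\kappa_t}\le C\av{e_{r,C\kappa_t}},\qquad
\Big|\frac{q_{t+r}}{\kappa_t}-\varphi\Big|\le C(e_{r,C\kappa_t}+\Delta_rV).
\]
Let $t\to\infty$ in both bounds, and then $r\to\infty$ in the second.
\end{proof}

To identify the decay of $\kappa_t$ when $\Sigma=\infty$, we use a further condition. It is not needed for Theorems \ref{T:main} and \ref{T:sample}.

\begin{ass}\label{A:UI}
Assumption \ref{A:main} holds with $V\equiv1$, and
\[
\lim_{M\to\infty}\sup_{x\in E}\cE_x[N\mathbf 1_{\{N>M\}}]=0,\qquad
\int_0^1\sT_s[1]\,\dd s\le C\varphi.
\]
\end{ass}

The last inequality is automatic when $\inf\varphi>0$, and the hypotheses of \cite[Section 4]{HHKP} imply all of Assumption \ref{A:UI}. Under this assumption, put $\theta_0=1/\sup\varphi$ and define the averaged branching mechanism
\[
\psi(\theta)=\av{\sA[\theta\varphi]}>0,\qquad 0<\theta\le\theta_0.
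\]

\begin{prop}\label{P:rate}
\begin{enumerate}
\item[(a)] $t\kappa_t\to2/\Sigma$ as $t\to\infty$, where $2/\infty=0$.
\item[(b)] Under Assumption \ref{A:UI}, $\int_{\kappa_t}^{\theta_0}\dd\theta/\psi(\theta)\sim t$. Consequently, for $p\in[1,\infty)$, $\kappa$ is regularly varying at infinity with index $-p$ if and only if $\psi$ is regularly varying at $0$ with index $1+1/p$.
\end{enumerate}
\end{prop}

Together with Lemma \ref{L:ratio}, part (a) extends the Kolmogorov estimates for branching particle systems in \cite{HHKW,HKMPR}.

\begin{proof}
(a) For a fixed offspring configuration, Lemma \ref{L:ratio} gives
\[
\kappa_t^{-2}R(q_t(x_1),\dots,q_t(x_N))\to\sum_{i<j}\varphi(x_i)\varphi(x_j).
\]
By Fatou's lemma, $\liminf\kappa_t^{-2}\av{\sA[q_t]}\ge\Sigma/2$. Since $\kappa_t^{-2}\av{\sA[q_t]}$ is the derivative of $1/\kappa_t$, we get $\limsup t\kappa_t\le2/\Sigma$.

For the lower bound we may assume $\Sigma<\infty$. Let $g_t=1\wedge\kappa_t\varphi$, so that $\av{|g_t-q_t|}=o(\kappa_t)$. For every $s$ we have $\su_s[g_t]\le\sT_s[\kappa_t\varphi]=\kappa_t\varphi$, and hence $\av{\sA[\su_s[g_t]]}\le\Sigma\kappa_t^2/2$ by \eqref{R}. Now \eqref{contract} and \eqref{massloss} give, uniformly in $s\ge0$,
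\[
\kappa_{t+s}\ge\av{\su_s[g_t]}-o(\kappa_t)\ge\kappa_t-\tfrac12s\Sigma\kappa_t^2-o(\kappa_t).
\]
Fix $\varepsilon\in(0,1/2)$ and put $\varepsilon'=\varepsilon(1+\varepsilon)$. Starting from a large $t_0$, define $t_{n+1}=t_n+2\varepsilon/(\Sigma\kappa_{t_n})$. Then $t_n\to\infty$ and $\kappa_{t_{n+1}}\ge(1-\varepsilon')\kappa_{t_n}$, so
\[
\frac1{\kappa_{t_{n+1}}}-\frac1{\kappa_{t_n}}
\le\frac{\Sigma(1+\varepsilon)}{2(1-\varepsilon')}(t_{n+1}-t_n).
\]
Sum over $n$ and use $\kappa_t\ge(1-\varepsilon')\kappa_{t_n}$ on $[t_n,t_{n+1}]$. This gives
\[
\liminf_{t\to\infty} t\kappa_t\ge\frac{2(1-\varepsilon')^2}{\Sigma(1+\varepsilon)},
\]
and we let $\varepsilon\downarrow0$.

(b) We first show that $q_t/(\kappa_t\varphi)\to1$ uniformly on $E$. Assumption \ref{A:UI} gives $\sT_1[1]=\int_0^1\sT_s[\sT_{1-s}[1]]\dd s\le C\varphi$, and $\int_0^r\sT_s[1]\dd s\le Cr\varphi$ for integers $r\ge1$. As $q_t\le C\kappa_t$,
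\[
|\sT_r[q_t]-\kappa_t\varphi|=\big|\sT_1\big[\sT_{r-1}[q_t]-\kappa_t\varphi\big]\big|\le C\Delta_{r-1}\kappa_t\varphi.
\]
By \eqref{R}, $\sA[q_{t+s}]\le C\kappa_t\omega_t$ for all $s\ge0$, where
\[
\omega_t=\sup_x\cE_x[N(1\wedge C\kappa_tN)]\to0.
\]
So \eqref{evol} yields $|q_{t+r}/(\kappa_t\varphi)-1|\le C(\Delta_{r-1}+r\omega_t)$. Letting $t\to\infty$ and then $r\to\infty$ proves the uniform convergence.

The function $\theta\mapsto R(\theta g_1,\dots,\theta g_n)$ and its derivative vanish at $0$, and its second derivative is non-increasing. Hence $\psi(\theta)/\theta^2$ is non-increasing. As $\sA$ is monotone, for each $\varepsilon\in(0,1)$ and large $t$,
\[
(1-\varepsilon)^2\psi(\kappa_t)\le\psi((1-\varepsilon)\kappa_t)\le\av{\sA[q_t]}
\le\psi((1+\varepsilon)\kappa_t)\le(1+\varepsilon)^2\psi(\kappa_t).
\]
Integration gives $I(\kappa_t)\sim t$, where $I(\theta)=\int_\theta^{\theta_0}\dd z/\psi(z)$. By asymptotic inversion, $\kappa$ is regularly varying with index $-p$ if and only if $I$ is regularly varying at $0$ with index $-1/p$. Since $\psi$ is monotone, Karamata's theorem and the monotone density theorem turn this into the stated condition on $\psi$; see \cite[Sections 1.5 and 1.7]{BGT}.
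\end{proof}

\subsection{Scaling limit of the semigroup}

If $\kappa$ is regularly varying with index $-p$, then $p\ge1$ by Proposition \ref{P:rate}(a). Define
\[
U_s(\theta)=\theta\,(1+s\theta^{1/p})^{-p},\qquad s,\theta\ge0.
\]
This is the flow of $\partial_sU=-pU^{1+1/p}$, and $U_s(\infty)=s^{-p}$.

\begin{lemma}\label{L:flow}
Suppose that $\kappa$ is regularly varying with index $-p$. Let $g_t\in B_1^+$ satisfy $\norm{g_t}_V=O(\kappa_t)$ and $\av{g_t}/\kappa_t\to\theta$. Then, for all $s>0$ and $x\in E$,
\[
\kappa_t^{-1}\su_{st}[g_t](x)\to\varphi(x)U_s(\theta).
\]
\end{lemma}

\begin{proof}
Since $\Delta$ is bounded, $\su_z[g_t]\le\sT_z[g_t]\le C\kappa_tV$ for all $z\ge0$. We claim that, for each fixed $z\ge0$,
\begin{equation}\label{avflow}
\kappa_t^{-1}\av{\su_{st-z}[g_t]}\to U_s(\theta).
\end{equation}
For $\theta=0$ this follows from \eqref{contract}. For $\theta>0$ let $c=\theta^{-1/p}$, so that $\kappa_{ct}/\kappa_t\to\theta$ and $q_{ct}\le C\kappa_tV$. For fixed $r$ and large $t$, \eqref{contract} and \eqref{linear} give
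\begin{align*}
\big|\av{\su_{st-z}[g_t]}-\kappa_{(c+s)t-z}\big|
&\le\av{|\su_r[g_t]-\su_r[q_{ct}]|}\\
&\le|\av{g_t}-\kappa_{ct}|+2C\kappa_t\big(\av{e_{r,C\kappa_t}}+\Delta_r\av V\big).
\end{align*}
As $r$ is arbitrary, the left-hand side is $o(\kappa_t)$. Also $\kappa_{(c+s)t-z}/\kappa_t\to(c+s)^{-p}=U_s(\theta)$, which proves \eqref{avflow}. Applying \eqref{linear} to $g=\su_{st-z}[g_t]$ with $r=z$, we obtain
\[
\limsup_{t\to\infty}\big|\kappa_t^{-1}\su_{st}[g_t](x)-\varphi(x)U_s(\theta)\big|\le C\Delta_zV(x).
\]
It remains to let $z\to\infty$.
\end{proof}

\section{Scaling limit of the genealogical tree}\label{S:tree}

\subsection{Statement of the theorem}

In a rooted compact real tree $\cT$, the \emph{level} of a point is its distance from the root, and the height $H=H(\cT)$ is the largest level. The \emph{subtrees above level $s$} are the closures of the connected components of the set of points of level greater than $s$. Each is rooted at its point of level $s$.

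Represent every particle by a segment whose length is its lifetime, and attach the segments of its children at its upper end. By Lemma \ref{L:ratio}, this produces a compact real tree. Let $\cT_t$ be this tree with distances divided by $t$. For $v\in\cN_{st}$, write $(v,s)$ for the point of level $s$ on the segment of $v$. For $f\in B_V^+$, define measures on $\cT_t$ by
\[
\ell_t^{s,f}=\kappa_t\sum_{v\in\cN_{st}}f(X_v(st))\,\delta_{(v,s)},\qquad
\mass_t^f=\int_0^\infty\ell_t^{s,f}\,\dd s.
\]
Thus $\mass_t^1$ is a multiple of the length measure. The subtrees of $\cT_t$ above level $s$ correspond to the particles of $\cN_{st}$, and $\{H(\cT_t)>s\}=\{N_{st}>0\}$.

We compare rooted compact metric spaces carrying a fixed number of finite measures by the Gromov--Hausdorff--Prokhorov (GHP) distance. This is the infimum, over isometric embeddings in a common space, of the maximum of the Hausdorff distance, the distance between the roots and the Prokhorov distances between corresponding measures. With no measures, it is the Gromov--Hausdorff distance.

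\medskip

For $p\ge1$, let $\Theta$ be the $\sigma$-finite law of the L\'evy tree with branching mechanism $p\theta^{1+1/p}$. This is the stable tree of index $1+1/p$, and it is the Brownian tree when $p=1$. We use the following facts from \cite[Section 4]{DLG}. The tree carries finite measures $\ell^s$, $s>0$, called local times, whose total masses we denote by $L_s$.
\begin{itemize}
\item[(L1)] For each $s$, $\Theta$-a.e., $\ell^s$ is carried by level $s$ and is non-zero exactly when $H>s$. Moreover $\Theta[1-\e^{-\theta L_s}]=U_s(\theta)$. Hence $\Theta(H>s)=s^{-p}$ and $\Theta[L_s]=1$.
\item[(L2)] Under $\Theta(\cdot\mid H>s)$ and given $L_s$, the subtrees above level $s$ form a Poisson process with intensity $L_s\Theta$. For each $r>0$, a.e., $\ell^{s+r}$ is the sum of the local times $\ell^r$ of these subtrees.
\item[(L3)] The map $s\mapsto\ell^s$ has a weakly c\`adl\`ag version, and $\mass=\int_0^\infty\ell^s\dd s$ is a finite measure.
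\end{itemize}
The additivity in (L2) holds because $\ell^s$ is the limit, as $\varepsilon\downarrow0$, of $\varepsilon^p$ times the sum of the Dirac masses at the roots of the subtrees above level $s$ of height at least $\varepsilon$. By (L1), the restriction $\Theta^1$ of $\Theta$ to $\{H>1\}$ is a probability measure.

\begin{thm}\label{T:main}
Under Assumption \ref{A:main}, the following are equivalent.
\begin{enumerate}
\item[(i)] The function $\kappa$ is regularly varying at infinity. Equivalently, $t\mapsto\PP_x(N_t>0)$ is regularly varying for some, or every, $x\in E$.
\item[(ii)] For some $x\in E$, the law of $\cT_t$ under $\PP_x(\cdot\mid N_t>0)$ converges as $t\to\infty$ in the Gromov--Hausdorff sense.
\item[(iii)] There is $p\in[1,\infty)$ such that, for all $x\in E$, $k\ge1$, $s_1,\dots,s_k>0$ and $f_1,\dots,f_k\in B_V^+$, under $\PP_x(\cdot\mid N_t>0)$,
\[
\Big(\cT_t,\ (\ell_t^{s_i,f_i})_{i\le k},\ (\mass_t^{f_i})_{i\le k}\Big)
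\Rightarrow
\Big(\cT,\ (\av{f_i}\ell^{s_i})_{i\le k},\ (\av{f_i}\mass)_{i\le k}\Big)
\]
in the GHP sense, where $\cT$ has law $\Theta^1$.
\end{enumerate}
When these hold, the index of $\kappa$ is $-p$.
\end{thm}

Combining the theorem with Proposition \ref{P:rate} gives the following.

\begin{cor}\label{C:criteria}
\begin{enumerate}
\item[(a)] If $\Sigma<\infty$, then (iii) holds with $p=1$ and $\kappa_t\sim2/(\Sigma t)$.
\item[(b)] Under Assumption \ref{A:UI}, statements (i)--(iii) hold if and only if $\psi$ is regularly varying at $0$ with some index $\alpha\in(1,2]$. In that case $p=1/(\alpha-1)$.
\end{enumerate}
\end{cor}

\begin{rem}
The condition in (b) can be read from one tail. Let
\[
\nu(\dd y)=\int_E\beta(x)\,\mathcal P_x\Big(\sum_i\varphi(x_i)\in\dd y\Big)\tilde\varphi(\dd x).
\]
Since $\varphi$ is bounded, $\psi(\theta)=\int(\e^{-\theta y}-1+\theta y)\nu(\dd y)+O(\theta^2)$. By \cite[Theorem 8.1.6]{BGT}, for $\alpha\in(1,2)$ the condition says exactly that $\nu(y,\infty)$ is regularly varying with index $-\alpha$. The individual laws $\mathcal P_x$ need not have regularly varying tails. When $\Sigma=\infty$ and Assumption \ref{A:UI} fails, Theorem \ref{T:main} still applies, but we do not express (i) in terms of the offspring law.
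\end{rem}

\subsection{Skeletons and convergence to the stable tree}

The plan is to record only those subtrees which cross successive levels of a grid, together with their masses. This finite object has a recursive structure, and each step of the recursion is an application of Lemma \ref{L:flow}. Refining the grid then recovers the tree. In this subsection, $\kappa$ is regularly varying with index $-p$.

Fix $f_1,\dots,f_k\in B_V^+$ and a grid $0=r_0<r_1<\dots<r_n$ which contains $1$, and put $h_j=r_{j+1}-r_j$. Our trees carry $k$ measures at each level $s$, namely $\ell_t^{s,f_i}$ for $\cT_t$ and $\av{f_i}\ell^s$ for the stable tree. Subtrees inherit these measures by restriction. For a Polish space $S$, let $\mathfrak N(S)$ be the Polish space of finite counting measures on $S$ with the weak topology. Set $S_n=\emptyset$ and $S_j=[0,\infty)^k\times\mathfrak N(S_{j+1})$ for $j<n$.

\begin{defn}
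For $j=n-1,\dots,0$ and a tree $\cT$ with $H(\cT)>h_j$, define $D_j(\cT)=(y,\chi)\in S_j$ as follows. The vector $y$ lists the total masses of the $k$ measures at level $h_j$. If $j=n-1$, then $\chi=0$. Otherwise
\[
\chi=\sum_{\cT'}\delta_{D_{j+1}(\cT')},
\]
where $\cT'$ runs over the subtrees above level $h_j$ with $H(\cT')>h_{j+1}$.
\end{defn}

The sum is finite by compactness. We call $D_0(\cT)$ the \emph{skeleton} of $\cT$ and view it as a finite rooted tree with a label $y$ at each vertex. Its root is $\cT$ itself. For $j\ge1$, its vertices of generation $j$ are the subtrees above level $r_j$ of height greater than $h_j$. A sequence converges in $S_0$ exactly when the unlabelled tree is eventually constant and the labels converge under a suitable matching of the vertices.

\begin{lemma}\label{L:skeleton}
For every $x\in E$, the law of $D_0(\cT_t)$ under $\PP_x(\cdot\mid N_t>0)$ converges weakly to that of $D_0(\cT)$ under $\Theta^1$.
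\end{lemma}

\begin{proof}
We show by backward induction on $j$ that, for all $x\in E$ and bounded continuous $F:S_j\to\mathbb R$,
\begin{equation}\label{induction}
\kappa_t^{-1}\EE_x\big[F(D_j(\cT_t));N_{h_jt}>0\big]\to\varphi(x)\,\Theta\big[F(D_j(\cT));H>h_j\big].
\end{equation}
For $F\equiv1$ this follows from Lemma \ref{L:ratio} and (L1). Regard $(y,\chi)$ as a finite measure on the disjoint union of $\{1,\dots,k\}$ and $S_{j+1}$. Convergence in law of finite random measures is equivalent to convergence of their Laplace functionals \cite[Chapter 4]{Kallenberg}. So it suffices to take
\[
F(y,\chi)=\exp\Big(-\sum_i\lambda_iy_i-\int G\,\dd\chi\Big),
\]
with $\lambda_i\ge0$ and $G\ge0$ bounded and continuous.

If $j=n-1$, let $w_t=0$ and $w=0$. Otherwise let
\begin{align*}
w_t(z)&=\EE_z\big[1-\e^{-G(D_{j+1}(\cT_t))};N_{h_{j+1}t}>0\big],\\
w&=\Theta\big[1-\e^{-G(D_{j+1}(\cT))};H>h_{j+1}\big].
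\end{align*}
Then $w_t\le C\kappa_tV$ by Lemma \ref{L:ratio}(b) and regular variation, and $w_t/\kappa_t\to w\varphi$ pointwise by the induction hypothesis. Define
\[
g_t=1-(1-w_t)\exp\Big(-\kappa_t\sum_i\lambda_if_i\Big).
\]
We have $\norm{g_t}_V=O(\kappa_t)$, and dominated convergence gives
\[
\av{g_t}/\kappa_t\to\theta:=w+\sum_i\lambda_i\av{f_i}.
\]
By the branching property at time $h_jt$ and Lemma \ref{L:flow}, the left-hand side of \eqref{induction} is
\[
\kappa_t^{-1}\big(q_{h_jt}(x)-\su_{h_jt}[g_t](x)\big)\to\varphi(x)\big(h_j^{-p}-U_{h_j}(\theta)\big).
\]
By (L2), the right-hand side of \eqref{induction} is $\varphi(x)\Theta[\e^{-\theta L_{h_j}};H>h_j]$, which has the same value by (L1). This proves \eqref{induction}.

Finally, choose $j$ with $r_{j+1}=1$. Then $H>1$ if and only if the skeleton has a vertex in generation $j$, and this condition defines an open and closed subset of $S_0$. Restrict \eqref{induction} for $D_0$ to this set and use $q_t(x)\sim\kappa_t\varphi(x)$.
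\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, (i) implies (iii)]
We use the standard approximation theorem for weak convergence \cite[Theorem 3.2]{Bill} twice.

\medskip
\noindent{\bf Step 1.} We first treat the tree and the level measures. Take a grid containing $1,s_1,\dots,s_k$, and let $\delta=\max_jh_j$. Make the skeleton into a finite metric space $\Gamma$ by giving length $h_j$ to the edges between generations $j$ and $j+1$. If $s_i=r_{j+1}$, the $i$th measure on $\Gamma$ gives each vertex of generation $j$ the mass $y_i$ in its label. The measured space $\Gamma$ is a continuous function of the skeleton, so it converges in law by Lemma \ref{L:skeleton}.

We claim that, on $\{H\le r_n\}$, the GHP distance between $\Gamma$ and the tree with its $k$ level measures is at most $3\delta$. This applies both to $\cT_t$ and to $\cT$. Pair each vertex $w$ of generation $j$ with all points of the subtree $w$ whose level is at most $r_{j+2}$, where $r_{n+1}:=r_n$. Each $w$ is paired with its own root $\rho_w$. Points of level at most $r_1$ are paired with the root vertex, and a point with level in $(r_{j+1},r_{j+2}]$ lies in a vertex of generation $j$. So we have a correspondence.

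A point paired with $w$ is within $2\delta$ of $\rho_w$. If the last common ancestor of $w$ and $w'$ in $\Gamma$ has generation $l$, then the last common ancestor of $\rho_w$ and $\rho_{w'}$ has level in $[r_l,r_{l+1}]$. Hence $|d(\rho_w,\rho_{w'})-d_\Gamma(w,w')|\le2\delta$, and the correspondence has distortion at most $6\delta$. The two spaces can therefore be embedded so that paired points are within $3\delta$.

For $s_i=r_{j+1}$, the $i$th level measure is carried by the subtrees which form generation $j$. This holds for $\cT_t$ because lifetimes are open on the right, and for $\cT$ by (L1) and (L2). The $i$th measure on $\Gamma$ is thus its image under a map which moves points by at most $3\delta$. This proves the claim.

Since $\PP_x(H(\cT_t)>r_n\mid N_t>0)\to r_n^{-p}=\Theta^1(H>r_n)$, letting $\delta\downarrow0$ and $r_n\to\infty$ proves (iii) without the measures $\mass_t^{f_i}$.

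\medskip
\noindent{\bf Step 2.} Next we check uniform integrability of the masses. Fix $f\in B_V^+$ and $s>0$, and let $Y_t=\kappa_tX_{st}[f]$. For $y\ge0$ and $\lambda>0$,
\[
y\mathbf 1_{\{y\ge2/\lambda\}}\le2\big(y-\lambda^{-1}(1-\e^{-\lambda y})\big).
\]
Lemma \ref{L:flow} with $g_t=1-\e^{-\lambda\kappa_tf}$ therefore gives
\[
\limsup_{t\to\infty}\EE_x[Y_t;Y_t\ge2/\lambda\mid N_t>0]
\le2\big(\av f-\lambda^{-1}U_s(\lambda\av f)\big),
\]
which tends to $0$ as $\lambda\downarrow0$. In the same way, $\Theta^1[L_s;L_s\ge2/\lambda]\le2(1-U_s(\lambda)/\lambda)$. So the variables $L_s$, for $s$ in a bounded set, are uniformly integrable under $\Theta^1$.

\medskip
\noindent{\bf Step 3.} It remains to approximate $\mass_t^f$ by Riemann sums. For finite measures $\mu,\mu'$ on the same tree, let $\norm{\mu-\mu'}_*$ be the supremum of $|\int F\dd\mu-\int F\dd\mu'|$ over $1$-Lipschitz $F$ with $|F|\le1$. This is a GHP-continuous function of $(\cT,\mu,\mu')$, bounded by the sum of the two total masses. When it is at most $1$, its square root bounds the Prokhorov distance.

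Fix $M\ge1$ and write $s_\delta=\delta\lceil s/\delta\rceil$. By Steps 1 and 2, for each $s>0$,
\[
\EE_x\big[\norm{\ell_t^{s,f}-\ell_t^{s_\delta,f}}_*\,\big|\,N_t>0\big]
\to\av f\,\Theta^1\big[\norm{\ell^s-\ell^{s_\delta}}_*\big].
\]
The left-hand side is at most $2\kappa_t\sup_z\sT_z[f](x)/q_t(x)$, which is bounded in $t$. By dominated convergence,
\[
\limsup_{t\to\infty}\EE_x\Big[\Big\lVert\int_0^M(\ell_t^{s,f}-\ell_t^{s_\delta,f})\dd s\Big\rVert_*\,\Big|\,N_t>0\Big]
\le\av f\int_0^M\Theta^1\big[\norm{\ell^s-\ell^{s_\delta}}_*\big]\dd s.
\]
The right-hand side also bounds the corresponding error for the stable tree. It tends to $0$ as $\delta\downarrow0$: the integrand is at most $2$, and it tends to $0$ by (L3) and Step 2.

The measures $\int_0^M\ell_t^{s_\delta,f_i}\dd s$ are finite linear combinations of level measures. By Step 1 they converge jointly with the tree and the $\ell_t^{s_i,f_i}$. Finally, $\mass_t^f=\int_0^M\ell_t^{s,f}\dd s$ unless $H(\cT_t)>M$, an event whose conditional probability tends to $M^{-p}$. Letting $\delta\downarrow0$ and then $M\to\infty$ proves (iii).
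\end{proof}

\subsection{Necessity of regular variation}

Convergence of the heights of the trees does not by itself exclude $\kappa_{2t}/\kappa_t\to0$. The next lemma rules this out by using compactness.

\begin{lemma}\label{L:doubling}
If statement (ii) of Theorem \ref{T:main} holds, then $\liminf_{t\to\infty}\kappa_{2t}/\kappa_t>0$.
\end{lemma}

\begin{proof}
Let $x$ be as in (ii). For $g\in B_1^+$, define a kernel by
\[
\sK_s^g[f](z)=\EE_z\Big[\sum_{v\in\cN_s}f(X_v(s))\prod_{w\in\cN_s\setminus\{v\}}\big(1-g(X_w(s))\big)\Big]\le\sT_s[f](z).
\]
The branching property gives $\sK^g_{r+s}=\sK_r^{\su_s[g]}\sK_s^g$. Moreover $\sK_s^g[g]\le\su_s[g]$. Indeed, mark the particles at time $s$ independently with probabilities given by $g$. The left-hand side is the probability of exactly one mark, and the right-hand side is that of at least one.

\medskip
\noindent{\bf Step 1.} We show that there is an integer $r\ge1$ such that, for all large $t$ and all $s\in r\mathbb N$,
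\begin{equation}\label{harnack}
\sK_s^{q_t/2}[q_{2t}](x)\le C\,\frac{\kappa_{2t}}{\kappa_t}\,q_{s+t}(x).
\end{equation}
Let $\eta=1/(4\norm\varphi_V)$ and write $\mu(f)=\int f\dd\mu$. Let $\mathcal M$ be the set of measures $\mu$ on $E$ with $0<\mu(\varphi)<\infty$ and
\[
\mu(f)\le\mu(\varphi)\big(2\av f+\eta\norm f_V\big),\qquad f\in B_V^+.
\]
Every $\mu\in\mathcal M$ satisfies
\begin{equation}\label{half}
\mu(\varphi-h)\ge\tfrac12\mu(\varphi)\qquad\text{whenever }0\le h\le\varphi\text{ and }\av h\le\tfrac18.
\end{equation}
There is also a constant $c_1$ with $\mu(V)\le c_1\mu(\varphi)$ for all $\mu\in\mathcal M\cup\{\delta_x\}$. Choose $r$ with $c_1\Delta_r\le\eta/2$.

For $g\le q_t$ we have $\sK_r^g[\varphi]\ge\varphi-\epsilon_t$, where
\[
\epsilon_t(z)=\EE_z\big[X_r[\varphi](1\wedge X_r[q_t])\big]\le\varphi(z).
\]
By Lemma \ref{L:ratio} and dominated convergence, all large $t$ satisfy
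\[
\av{\epsilon_t}\le\tfrac18,\qquad \epsilon_t(x)\le\tfrac12\varphi(x),\qquad
\av{(\varphi-q_t/\kappa_t)^+}\le\tfrac18.
\]
For such $t$, take $g\le q_t$ and $\mu\in\mathcal M\cup\{\delta_x\}$, and put $\mu'=\mu\sK_r^g$. Then $\frac12\mu(\varphi)\le\mu'(\varphi)\le\mu(\varphi)$, and
\[
\mu'(f)\le\mu(\varphi)\av f+\Delta_r\norm f_V\,\mu(V)\le\mu(\varphi)\big(\av f+\tfrac12\eta\norm f_V\big).
\]
Thus $\mu'\in\mathcal M$. Since $\su_z[q_t/2]\le q_t$ for all $z\ge0$, iteration shows that $\mu:=\delta_x\sK_s^{q_t/2}$ belongs to $\mathcal M$ for every $s\in r\mathbb N$. By Lemma \ref{L:ratio}(b), $\mu(q_{2t})\le C\kappa_{2t}\mu(\varphi)$. By \eqref{half} with $h=(\varphi-q_t/\kappa_t)^+$,
\[
\tfrac12\kappa_t\mu(\varphi)\le\mu(q_t)\le2\su_s[q_t/2](x)\le2q_{s+t}(x).
\]
These two bounds give \eqref{harnack}.

\medskip
\noindent{\bf Step 2.} By (ii), the laws of $\cT_n$ under $\PP_x(\cdot\mid N_n>0)$, $n\in\mathbb N$, are tight. Packing numbers are bounded on Gromov--Hausdorff compact sets. So there is $M$ such that, for each $n$, with conditional probability at least $1/2$, every $\frac12$-separated subset of $\cT_n$ has at most $M$ points.

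Let $t\in r\mathbb N$ be large and let $s\in\{t,2t\}$. Let $Z$ be the number of particles of $\cN_s$ with a descendant alive at time $s+t$. Choosing one such descendant for each gives $Z$ points which are $\frac12$-separated in $\cT_{s+2t}$. For $v\in\cN_s$, let $Z_v$ be the same count with $v$ left out. Then
\begin{align*}
\tfrac12q_{s+2t}(x)&\le\PP_x(N_{s+2t}>0,\ Z\le M)\\
&\le2^M\EE_x\Big[\sum_{v\in\cN_s}2^{-Z_v}\mathbf 1_{\{v\text{ has a descendant in }\cN_{s+2t}\}}\Big]
=2^M\sK_s^{q_t/2}[q_{2t}](x).
\end{align*}
By \eqref{harnack} and Lemma \ref{L:ratio}(c), there is $c_2\ge1$ with $\kappa_{s+2t}/\kappa_{s+t}\le c_2\kappa_{2t}/\kappa_t$. Multiply the inequalities for $s=t$ and $s=2t$. With $\varrho(t)=c_2^2\kappa_{2t}/\kappa_t$, the result is
\[
\varrho(2t)\le\varrho(t)^2\qquad\text{for all large }t\in r\mathbb N.
\]
If $\varrho(t)<1$ for one such $t$, then $\kappa_{2^{n+1}t}\le\varrho(t)^{2^n}$ for all $n$. This is impossible, because Lemma \ref{L:ratio}(c) implies $z^{-1}\log\kappa_z\to0$ as $z\to\infty$. So $\kappa_{2t}/\kappa_t\ge c_2^{-2}$ for all large $t\in r\mathbb N$. Monotonicity and Lemma \ref{L:ratio}(c) give the conclusion for real $t$.
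\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main}]
The forms of (i) agree by Lemma \ref{L:ratio}(c), and (iii) clearly implies (ii). Assume (ii). The height is Gromov--Hausdorff continuous, so
\[
\frac{\kappa_{st}}{\kappa_t}\sim\frac{q_{st}(x)}{q_t(x)}=\PP_x(H(\cT_t)>s\mid N_t>0)
\]
converges for all but countably many $s\in(1,2)$. The limits are positive by Lemma \ref{L:doubling}. A positive measurable function whose ratios have finite positive limits on a set of $s$ of positive Lebesgue measure is regularly varying \cite[Theorem 1.4.1]{BGT}. Hence (i) holds.
\end{proof}

\section{Application to samples at different times}\label{S:sample}

In this section, $\kappa$ is regularly varying with index $-p$. Fix $s_1,\dots,s_k\in(0,1]$, not necessarily distinct, with $\max_is_i=1$. Let $0=r_0<\dots<r_n=1$ be any grid containing them. As before $h_j=r_{j+1}-r_j$, and we put $I_j=\{i:s_i>r_j\}$.

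For $\mathbf v=(v_1,\dots,v_k)\in\prod_i\cN_{s_it}$, let $\Pi_j(\mathbf v)$ be the partition of $I_j$ in which $i$ and $i'$ share a block when $v_i$ and $v_{i'}$ have the same ancestor at time $r_jt$. Write $\Pi=(\Pi_0,\dots,\Pi_n)$. Its possible values are sequences $\pi=(\pi_0,\dots,\pi_n)$ of partitions of $I_0,\dots,I_n$ such that $\pi_0$ has one block and every block of $\pi_{j+1}$ lies in a block of $\pi_j$. Note that $\pi_n$ is empty. For such $\pi$, $j<n$ and $B\in\pi_j$, set
\[
d_j(B)=\#\{B'\in\pi_{j+1}:B'\subseteq B\}+\#\{i\in B:s_i=r_{j+1}\}\ge1.
\]
Given $\lambda\in(0,\infty)^k$, define
\[
\theta_n=\sum_{i:s_i=1}\lambda_i,\qquad
\theta_j=\sum_{i:s_i=r_j}\lambda_i+U_{h_j}(\theta_{j+1})\quad(1\le j<n),
\]
and
\[
W_\pi(\lambda)=\prod_{j=0}^{n-1}\prod_{B\in\pi_j}\big|U_{h_j}^{(d_j(B))}(\theta_{j+1})\big|,
\]
where $U_h^{(d)}$ is the $d$th derivative of $U_h$.

\begin{thm}\label{T:sample}
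Let $x\in E$, let $f_1,\dots,f_k\in B_1^+$ and let $\pi$ be as above. Write
\[
F_t(\mathbf v)=\mathbf 1_{\{\Pi(\mathbf v)=\pi\}}\prod_{i=1}^kf_i(X_{v_i}(s_it)).
\]
\begin{enumerate}
\item[(a)] \emph{(Asymptotic many-to-few.)} For $\lambda\in(0,\infty)^k$, as $t\to\infty$,
\[
\kappa_t^{k-1}\,\EE_x\Big[\e^{-\kappa_t\sum_i\lambda_iN_{s_it}}\sum_{\mathbf v}F_t(\mathbf v)\Big]
\to\varphi(x)\,W_\pi(\lambda)\prod_{i=1}^k\av{f_i}.
\]
\item[(b)] Given the process, choose the $v_i$ independently and uniformly from $\cN_{s_it}$. For $\gamma\in[0,\infty)^k$, as $t\to\infty$,
\[
\EE_x\Big[\e^{-\kappa_t\sum_i\gamma_iN_{s_it}}F_t(\mathbf v)\,\Big|\,N_t>0\Big]
\to\prod_{i=1}^k\av{f_i}\int_{\prod_i(\gamma_i,\infty)}W_\pi(\lambda)\,\dd\lambda.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Define the split time of $v_i$ and $v_{i'}$ as the supremum of the times up to $(s_i\wedge s_{i'})t$ at which they have the same ancestor. For $r<s_i\wedge s_{i'}$, it exceeds $rt$ exactly when their ancestors at time $rt$ coincide. Since the grid is arbitrary, part (b) determines the joint limit law of all split times divided by $t$ and of the sizes $\kappa_tN_{s_it}$. In the limit, the positions of the sampled particles are independent of these and of one another, and each has law $\tilde\varphi$.
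\end{rem}

\begin{proof}[Proof of Theorem \ref{T:sample}]
{\bf Step 1.} We pass to the stable tree. Form the skeleton with the functions $f_1,\dots,f_k,1$. For each unlabelled skeleton, $\kappa_tN_{s_it}$ and $\kappa_t^k\sum_{\mathbf v}F_t(\mathbf v)$ are polynomials in the labels. Indeed, if $s_i=r_{j+1}$, then $v_i$ affects $\Pi(\mathbf v)$ only through the vertex of generation $j$ which contains it. Moreover
\[
\kappa_t^k\sum_{\mathbf v}F_t(\mathbf v)\le\prod_i\kappa_tN_{s_it}.
\]
The same inequality between polynomials holds on the closed set of skeletons in which the last coordinate of each label is the largest, and this set carries all the laws involved.

Let $Y$ be the $\bigotimes_i\ell^{s_i}$-measure of the set of $k$-tuples in $\cT$ which, for each $j\ge1$, are partitioned according to $\pi_j$ by the subtrees above level $r_j$. Evaluated at $D_0(\cT)$, the polynomials above equal $L_{s_i}$ and $Y\prod_i\av{f_i}$. Note that $Y=0$ a.e.\ on $\{H\le1\}$. By Lemma \ref{L:skeleton} and $q_t(x)\sim\kappa_t\varphi(x)$, the limits in (a) and (b) are respectively
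\[
\varphi(x)\prod_i\av{f_i}\;\Theta\big[Y\e^{-\sum_i\lambda_iL_{s_i}}\big]
\qquad\text{and}\qquad
\prod_i\av{f_i}\;\Theta^1\Big[Y\prod_i\frac{\e^{-\gamma_iL_{s_i}}}{L_{s_i}}\Big].
\]
Here both functionals are bounded, and both are continuous wherever all the $L_{s_i}$ are positive, which is $\Theta^1$-almost everywhere. Since $\e^{-\gamma L}/L=\int_\gamma^\infty\e^{-\lambda L}\dd\lambda$, it remains to prove that
\begin{equation}\label{m2f}
\Theta\big[Y\e^{-\sum_i\lambda_iL_{s_i}}\big]=W_\pi(\lambda).
\end{equation}

\medskip
\noindent{\bf Step 2.} For $j<n$, think of a tree as having its root at level $r_j$, and set
\[
J_j=\exp\Big(-\sum_{i\in I_j}\lambda_iL_{s_i-r_j}\Big),\qquad J_n=1.
\]
For $B\in\pi_j$, let $Y_{j,B}$ be the $\bigotimes_{i\in B}\ell^{s_i-r_j}$-measure of the tuples whose partitions at the later grid levels are the restrictions of $\pi_{j+1},\pi_{j+2},\dots$ to $B$. Let $B_1,\dots,B_b$ be the blocks of $\pi_{j+1}$ inside $B$. Additivity of local times gives
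\begin{align*}
J_j&=\exp\Big(-L_{h_j}\sum_{i:s_i=r_{j+1}}\lambda_i\Big)\prod_{\cT'}J_{j+1}(\cT'),\\
Y_{j,B}&=L_{h_j}^{d_j(B)-b}\sum_{\cT'_1,\dots,\cT'_b\text{ distinct}}\ \prod_{l=1}^bY_{j+1,B_l}(\cT'_l),
\end{align*}
where $\cT'$ and the $\cT'_l$ run over the subtrees above level $h_j$, and the sum is $1$ if $b=0$. The first identity, (L1), (L2) and backward induction give $\Theta[1-J_j]=U_{h_j}(\theta_{j+1})$. The multivariate Mecke formula for the Poisson process in (L2) then gives
\[
\Theta[Y_{j,B}J_j]=\Theta\big[L_{h_j}^{d_j(B)}\e^{-\theta_{j+1}L_{h_j}}\big]\prod_{l=1}^b\Theta[Y_{j+1,B_l}J_{j+1}].
\]
Differentiating in (L1), the first factor is $|U_{h_j}^{(d_j(B))}(\theta_{j+1})|$. Iterating from $j=0$, where $Y_{0,I_0}=Y$, proves \eqref{m2f}.
\end{proof}

\begin{cor}\label{C:two}
Let $0<a\le1$ and $x\in E$. Under $\PP_x(\cdot\mid N_t>0)$, let $T_t$ be the split time of two particles chosen independently and uniformly from $\cN_{at}$ and $\cN_t$. Then $T_t/t\Rightarrow T$, where $T$ has the density $f_{a,p}$ in \eqref{density}.
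\end{cor}

\begin{proof}
Let $0<r<a$ and $c=(1-a)^{-1}\in(1,\infty]$. Apply Theorem \ref{T:sample}(b) with $(s_1,s_2)=(a,1)$ and the grid $\{0,r,a,1\}$. Writing $z=\lambda_1+U_{1-a}(\lambda_2)$, we find that $\PP_x(T_t>rt\mid N_t>0)$ converges to
\begin{align*}
G(r)&=\int_0^\infty\!\!\int_0^\infty U_r'(U_{a-r}(z))\,|U_{a-r}''(z)|\,U_{1-a}'(\lambda_2)\,\dd\lambda_1\dd\lambda_2\\
&=\int_0^\infty(z\wedge c^p)\,U_a'(z)\,\frac{|U_{a-r}''(z)|}{U_{a-r}'(z)}\,\dd z.
\end{align*}
For the second equality we used $U_r\circ U_{a-r}=U_a$, and the fact that, for fixed $z$, the variable $U_{1-a}(\lambda_2)$ ranges over $(0,z\wedge c^p)$. Since $U_s'(z)=(1+sz^{1/p})^{-p-1}$, the substitution $z=y^p$ yields
\[
G(r)=(p+1)\int_0^\infty\frac{(y\wedge c)^p}{(1+ay)^{p+1}}\,\frac{a-r}{1+(a-r)y}\,\dd y.
\]
Integration by parts gives
\[
G(0+)=\int_0^c\frac{p\,y^{p-1}}{(1+ay)^{p+1}}\,\dd y=\Big[\Big(\frac y{1+ay}\Big)^p\Big]_0^c=1.
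\]
Finally, Tonelli's theorem gives $G(r)=\int_r^af_{a,p}(s)\,\dd s$.
\end{proof}

\begin{rem}
In \cite{HHKP}, the split time is the death time of the most recent common ancestor. This agrees with $T_t$ on $\{T_t<at\}$, an event whose conditional probability tends to $1$. For $p=1$ and $a<1$, the substitution $\theta=ay$ turns \eqref{density} into the integral evaluated there, whose value is
\[
f_{a,1}(r)=\frac{2a}{1-a}\cdot\frac{2(a-r)\log(1-r/a)-(2-r-r/a)\log(1-r)}{r^3}.
\]
For $a=1$, the substitution $w=y/(1+y)$ gives
\[
f_{1,p}(r)=(p+1)\int_0^1\frac{w^p(1-w)}{(1-rw)^2}\,\dd w,
\]
which is the two-particle density found in \cite{HJP} for heavy-tailed Galton--Watson processes.
\end{rem}

\end{document}
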